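\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\pnk}{\mathbb{P}^{n_1} \times \cdots \times \mathbb{P}^{n_k}}
\newcommand{\popo}{\mathbb{P}^1 \times \mathbb{P}^1}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bj}{\underline{j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the border theorem]
{A Short Proof of the Border Theorem for points in $\pnk$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Tuyl proved that the Hilbert function of a finite set of points in $\pnk$
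is determined by its values on a finite box, whose sides are given by the sizes
of the projections of the set. We prove this theorem, together with his formula
for the values on the border of the box, by showing that one substitution map
is surjective. The only input is Lagrange interpolation, and the field is
arbitrary. We also give an elementary proof of Maican's extension of the
theorem to zero-dimensional schemes.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a finite set of points counts the conditions that the
points impose on forms of each degree. For points in $\pr^n$, the functions
that occur were classified by Geramita, Maroscia, and Roberts \cite{GMR}. One
of the first facts of the subject is that only finitely many values carry
information (see, for example, \cite{GM}).

\begin{proposition}\label{onefactor}
A set $\X$ of $s$ distinct points of $\pr^n$ has $H_\X(l)=s$ whenever
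$l\geq s-1$.
\end{proposition}

For a set $\X$ of $s$ points in $\pnk$, the Hilbert function is defined on
$\N^k$, and knowing that it eventually equals $s$ still leaves infinitely many
values undetermined. Giuffrida, Maggioni, and Ragusa \cite{GiMaRa} treated
$\popo$, and Van Tuyl \cite{VT} found the general statement. If the projection
$\pi_i(\X)\subseteq\pr^{n_i}$ has $t_i$ points, then
\begin{gather}
H_\X(j_1,\ldots,j_k)
 =H_\X\bigl(\min\{j_1,t_1-1\},\ldots,\min\{j_k,t_k-1\}\bigr),\label{box}\\
H_\X(t_1-1,\ldots,t_k-1)=s.\label{corner}
\end{gather}
We call this the {\it border theorem}. It is the main result of \cite{VT}
(Corollary 4.7 there, and Corollary 4.8 in the arXiv version). Van Tuyl deduces
it from a {\it fibre formula} \cite[Proposition 4.2]{VT}, which expresses
$H_\X(j_1,\ldots,j_k)$, for $j_i\geq t_i-1$, in terms of the fibres of $\X$
over $\pi_i(\X)$.

Proposition \ref{onefactor} follows in a few lines from interpolation, which
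suggests the following question.

\begin{question}\label{question}
Is interpolation alone enough to prove the border theorem and the fibre
formula?
\end{question}

We know of three earlier approaches for arbitrary $n_i$, and each uses more.
The original proof bounds $H_\X$ from above by ranks of evaluation matrices. It
obtains the matching lower bound in degree $t_i-1$ by constructing separators
for suitable subsets of the fibres. It then passes to higher degrees with a
non-zero divisor, and finds the value $s$ by induction on $k$.

The second approach works with a linear non-zero divisor throughout. Sidman and
Van Tuyl \cite[Section 4]{SVT} use one to obtain a sharper form of
\eqref{corner} for fat points. Linh, Long, Hoa, Nhi, and Nhan
\cite[Lemma 2.5]{LLHNN} use one to obtain a sharper form of \eqref{box} when
$k=2$, and theirs is the shortest earlier argument that we know for this half
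of the theorem. Its inputs are the existence of the non-zero divisor,
Proposition \ref{onefactor}, and the identification of $H_\X(l,0)$ with the
Hilbert function of $\pi_1(\X)$. The value $s$ is quoted there from earlier
work, and the argument does not give the fibre formula.

The third approach is due to Maican \cite[Section 4]{M}. He recovers the fibre
formula and extends the border theorem to all zero-dimensional schemes over any
field, using sheaf cohomology, the K\"unneth formula, and Serre vanishing. He
also gives two other proofs, for $(\pr^1)^k$ under additional hypotheses.

In this paper we answer Question \ref{question} affirmatively (cf.\ Proposition
\ref{fibre} and Corollary \ref{border}). Substituting the points of $\pi_i(\X)$
for the $i^{th}$ group of variables maps the forms of a given degree to the
direct sum of the coordinate rings of the fibres. The kernel consists of the
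forms that vanish on $\X$, and interpolation writes down a preimage of every
element of the appropriate degree. No rank estimate, non-zero divisor,
induction on $k$, or cohomology is needed. Proposition \ref{onefactor} is not
assumed; it comes out as the case $k=1$.

The statements proved here are known, and our contribution is the argument. It
is closest to that of \cite{VT}, which already substitutes the points of
$\pi_i(\X)$ and multiplies interpolating forms by separators on the fibres. We
allow the second factor to be an arbitrary form, and this replaces the two
inequalities and the passage to higher degrees by a single isomorphism. Our map
is also an elementary counterpart of Maican's restriction to the preimage of
$\pi_i(\X)$ in $\pnk$.

Section 2 fixes notation, and Section 3 contains the whole proof. Section 4,
which is not needed for sets of points, shows that Maican's extension does not
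require cohomology either.

Throughout, $\kk$ is an arbitrary field. The points in Sections 2 and 3 have
coordinates in $\kk$.

\section{Hilbert functions, projections, and fibres}

Let $R=\kk[x_1,\ldots,x_k]$, where $x_i$ stands for the group of variables
$x_{i,0},\ldots,x_{i,n_i}$. We give these variables degree $e_i$, the $i^{th}$
standard basis vector of $\N^k$. A {\it form of degree}
$\bj=(j_1,\ldots,j_k)\in\N^k$ is an element of $R_{\bj}$, that is, a polynomial
that is homogeneous of degree $j_i$ in $x_i$ for every $i$. Inequalities
between tuples are meant coordinatewise.

Let $\X\subseteq\pnk$ be a non-empty finite set, and let $I_\X$ be the ideal
generated by the forms that vanish on $\X$. The {\it Hilbert function} of $\X$
is
\[H_\X(\bj):=\dim_\kk (R/I_\X)_{\bj}.\]
Write $\pi_i$ for the projection to $\pr^{n_i}$, and set $t_i:=|\pi_i(\X)|$. We
fix a coordinate vector for each point of each $\pi_i(\X)$, so that forms have
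well-defined values at the points of $\X$. The evaluation map
$R_{\bj}\to\kk^{\X}$ has kernel $(I_\X)_{\bj}$, so its image has dimension
$H_\X(\bj)$.

Suppose that $k\geq2$ and that an index $i$ has been chosen. For
$P\in\pi_i(\X)$, take the points of $\X$ whose $i^{th}$ coordinate is $P$ and
delete that coordinate. The resulting subset of $\prod_{h\neq i}\pr^{n_h}$ is
the {\it fibre} $Q_P$. Likewise, $\bj'\in\N^{k-1}$ denotes $\bj$ with its
$i^{th}$ entry deleted.

\section{The Border Theorem for Points in $\pnk$}

We begin with the fibre formula.

\begin{proposition}\label{fibre}
Let $\X\subseteq\pnk$ be a non-empty finite set, with $k\geq2$. If
$\bj\in\N^k$ and $j_i\geq t_i-1$, then
\[H_\X(\bj)=\sum_{P\in\pi_i(\X)}H_{Q_P}(\bj').\]
\end{proposition}

The proof uses only the homogeneous form of Lagrange interpolation.

\begin{lemma}\label{lagrange}
Let $\Y\subseteq\pr^n$ be a set of $t$ points with fixed coordinate vectors,
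and let $l\geq t-1$. For each $P\in\Y$ there is a form $F_P$ of degree $l$ that
has value $1$ at $P$ and vanishes at the other points of $\Y$.
\end{lemma}

\begin{proof}
For each of the $t-1$ other points, choose a linear form that vanishes there
and has value $1$ at $P$. Multiply these together with $l-t+1$ further linear
forms that have value $1$ at $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Write $R=\kk[x,y]$, where $x=x_i$ and $y$ denotes all the other variables, and
consider the linear map
\[
\varphi:R_{\bj}\longrightarrow
\bigoplus_{P\in\pi_i(\X)}\bigl(\kk[y]/I_{Q_P}\bigr)_{\bj'},
\qquad
F\longmapsto\bigl(\,\overline{F(P,y)}\,\bigr)_P .
\]
We have $\varphi(F)=0$ exactly when $F(P,Q)=0$ for all $P\in\pi_i(\X)$ and all
$Q\in Q_P$. Thus $\ker\varphi=(I_\X)_{\bj}$. Lemma \ref{lagrange}, applied to
$\pi_i(\X)$, provides forms $F_P(x)$ of degree $j_i$. For any forms $G_P(y)$ of
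degree $\bj'$,
\[\varphi\Bigl(\sum_P F_P(x)\,G_P(y)\Bigr)=\bigl(\,\overline{G_P}\,\bigr)_P,\]
so $\varphi$ is surjective. Now compare dimensions.
\end{proof}

The border theorem follows at once.

\begin{corollary}\label{border}
Let $\X$ be a set of $s\geq1$ distinct points in $\pnk$, let
$t_i=|\pi_i(\X)|$, and let $\bj\in\N^k$.
\begin{enumerate}
\item[$(i)$] If $\bj\geq(t_1-1,\ldots,t_k-1)$, then $H_\X(\bj)=s$.
\item[$(ii)$] If $j_i\geq t_i-1$ for some $i$, then
$H_\X(\bj)=H_\X(j_1,\ldots,j_{i-1},t_i-1,j_{i+1},\ldots,j_k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ Let $P=(P_1,\ldots,P_k)\in\X$. For each $i$, apply Lemma \ref{lagrange}
to $\pi_i(\X)$ in degree $j_i$. The form $F_{P_1}(x_1)\cdots F_{P_k}(x_k)$ has
degree $\bj$, has value $1$ at $P$, and vanishes at the other points of $\X$.
Hence the evaluation map $R_{\bj}\to\kk^\X$ is surjective.

$(ii)$ For $k\geq2$, the sum in Proposition \ref{fibre} does not depend on
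$j_i$. For $k=1$, use $(i)$.
\end{proof}

Part $(i)$ contains \eqref{corner}, and applying $(ii)$ in each coordinate
gives \eqref{box}. The values $H_\X(\bj)$ with $\bj\leq(t_1-1,\ldots,t_k-1)$
and $j_i=t_i-1$ for some $i$ make up what is called the {\it border} of $H_\X$
in \cite{VT}. Proposition \ref{fibre} computes all of them from the fibres.

\begin{remark}
The same proof gives the sharper bounds of \cite{LLHNN} and \cite{M}. The
hypotheses on $\bj$ were used only to obtain the forms $F_P$, and these exist
in degree $l$ exactly when $H_{\pi_i(\X)}(l)=t_i$. Let $r_i$ be the least such
$l$. Multiplying $F_P$ by a linear form with value $1$ at $P$ shows that they
exist for every $l\geq r_i$. So Proposition \ref{fibre} and Corollary
\ref{border} hold with $r_i$ in place of $t_i-1$. No smaller bound works in
$(ii)$, since $H_\X(le_i)=H_{\pi_i(\X)}(l)<t_i$ for $l<r_i$.
\end{remark}

\begin{example}
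A set of $a$ points in $\pr^1$ has Hilbert function $\min\{j+1,a\}$. Indeed, no
non-zero binary form of degree $j<a$ vanishes on it, and Corollary \ref{border}
covers $j\geq a-1$. For $\X\subseteq\popo$, Proposition \ref{fibre} therefore
gives
\[H_\X(l,j)=\sum_{P\in\pi_1(\X)}\min\{j+1,|Q_P|\}
\qquad\text{for all } l\geq t_1-1,\]
and symmetrically for the second projection. This is the description of the
border that is combined with the Gale--Ryser Theorem in \cite[Section 5]{VT}.
\end{example}

\section{The Border Theorem for Zero-dimensional Schemes}

Now let $\X\subseteq\pnk$ be a zero-dimensional closed subscheme of degree $s$,
and define $I_\X$ and $H_\X$ as before. Let $\X_i\subseteq\pr^{n_i}$ be the
scheme-theoretic image of $\X$ under $\pi_i$, and let $t_i$ be its degree. The
following statement is due to Maican
\cite[Theorem 4.4 and Proposition 4.5]{M}.

\begin{theorem}\label{schemes}
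For each $i$ there is an integer $r_i\leq t_i-1$ such that $H_{\X_i}$ increases
strictly on $\{0,\ldots,r_i\}$ and equals $t_i$ from $r_i$ on. Moreover,
$H_\X(r_1,\ldots,r_k)=s$, and for all $\bj\in\N^k$,
\[H_\X(\bj)=H_\X\bigl(\min\{j_1,r_1\},\ldots,\min\{j_k,r_k\}\bigr).\]
\end{theorem}

Since $\X_i$ may be non-reduced, we replace the span of the forms $F_P$ by the
affine coordinate ring of $\X_i$. For subspaces $U$ and $V$ of an algebra, $UV$
denotes the span of the products $uv$ with $u\in U$ and $v\in V$. Such products
are used in \cite[Lemma 2.5]{LLHNN}, and their relation to Hilbert functions of
points is familiar in coding theory \cite{R}. The argument below that bounds
$r_i$ is the standard one.

\begin{proof}[Proof of Theorem \ref{schemes}]
Extending the field changes none of the numbers involved, so we may assume that
$\kk$ is algebraically closed. After a linear change of coordinates in each
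factor, no $x_{i,0}$ vanishes at a point of $\X$. Then $\X$ is a closed
subscheme of the affine chart $x_{1,0}=\cdots=x_{k,0}=1$, and its affine
coordinate ring $A$ has dimension $s$ over $\kk$. Dehomogenization gives a
surjection $R\to A$, and a form maps to zero exactly when it lies in $I_\X$.

Let $W_i\subseteq A$ be the image of $R_{e_i}$. The subalgebra $A_i$ generated
by $W_i$ is the affine coordinate ring of $\X_i$, so $\dim_\kk A_i=t_i$.
Because $R_{\bj}$ is spanned by monomials,
\[H_\X(\bj)=\dim_\kk W_1^{j_1}\cdots W_k^{j_k}
\qquad\text{and}\qquad
H_{\X_i}(l)=\dim_\kk W_i^{l}.\]
As $1\in W_i$, the powers $\kk=W_i^0\subseteq W_i^1\subseteq\cdots$ form a
chain with union $A_i$. If two consecutive terms agree, then so do all later
ones. Hence the chain increases strictly until it reaches $A_i$, at some index
$r_i\leq t_i-1$. Every factor $W_i^{j_i}$ with $j_i\geq r_i$ therefore equals
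$W_i^{r_i}$, which proves the formula for $H_\X(\bj)$. Finally,
$W_1^{r_1}\cdots W_k^{r_k}=A_1\cdots A_k$ is a subalgebra that contains every
$W_i$, so it equals $A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GM}
A.~V. Geramita and P. Maroscia,
{\it The ideal of forms vanishing at a finite set of points in $\pr^n$},
J. Algebra {\bf 90} (1984), 528--555.

\bibitem{GMR}
A.~V. Geramita, P. Maroscia, and L.~G. Roberts,
{\it The Hilbert function of a reduced $k$-algebra},
J. London Math. Soc. (2) {\bf 28} (1983), 443--452.

\bibitem{GiMaRa}
S. Giuffrida, R. Maggioni, and A. Ragusa,
{\it On the postulation of $0$-dimensional subschemes on a smooth quadric},
Pacific J. Math. {\bf 155} (1992), 251--282.

\bibitem{LLHNN}
T.~N.~K. Linh, L.~N. Long, N.~T. Hoa, N.~T.~P. Nhi, and P.~T.~T. Nhan,
{\it The K\"ahler different of a set of points in $\pr^m\times\pr^n$},
arXiv:2107.02231.

\bibitem{M}
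M. Maican,
{\it The relevant domain of the Hilbert function of a finite multiprojective
scheme}, arXiv:2408.03477.

\bibitem{R}
H. Randriambololona,
{\it On products and powers of linear codes under componentwise
multiplication}, arXiv:1312.0022.

\bibitem{SVT}
J. Sidman and A. Van Tuyl,
{\it Multigraded regularity: syzygies and fat points},
Beitr\"age Algebra Geom. {\bf 47} (2006), 67--87; arXiv:math/0405247.

\bibitem{VT}
A. Van Tuyl,
{\it The border of the Hilbert function of a set of points in $\pnk$},
J. Pure Appl. Algebra {\bf 176} (2002), 223--247; arXiv:math/0112185.

\end{thebibliography}

\end{document}
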